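# A short proof of the length generating function for fully commutative affine permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The running maximum turns a fully commutative affine permutation into a closed walk in a digraph whose simple cycles are intervals. The characteristic determinant of this digraph is, term by term, a $q$-Bessel series. This evaluates the generating function first found by Hanusa and Jones, using one bijection, one determinant and geometric series. We also give a short, self-contained derivation of their original expression.

## 1. Introduction

Call a bijection $w:\mathbb Z\to\mathbb Z$ *periodic* if $w(i+n)=w(i)+n$ for all $i$, and put
$$\delta(w)=\frac1n\sum_{i=1}^n\bigl(w(i)-i\bigr).$$
The affine symmetric group $\widetilde S_n$ consists of the periodic bijections with $\delta(w)=0$. Its Coxeter length is [5, §8.3]
$$\ell(w)=\#\{(i,j):1\le i\le n,\ j>i,\ w(j)<w(i)\}.$$

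An element is *fully commutative* if all its reduced words are related by commutations. By a theorem of Green [10], this holds exactly when $w$ *avoids* 321, that is, when there are no $i<j<k$ with $w(i)>w(j)>w(k)$. A proof is recalled in the appendix.

Let $W_n$ be the set of these elements. The problem is to evaluate
$$G(x,q)=\sum_{n\ge1}x^n\sum_{w\in W_n}q^{\ell(w)}.$$
Write $(a)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$, and set
$$J(x)=\sum_{k\ge0}T_k,\qquad T_k=\frac{(-x)^kq^{\binom k2}}{(q)_k\,(xq)_k}.$$

**Theorem 1.**
$$G(x,q)=-x\,\frac{J'(x)}{J(x)}-\sum_{n\ge1}\frac{x^nq^n}{1-q^n}.$$

### Previous results

Hanusa and Jones [11, Theorem 3.2] first evaluated $G$, in the longer form stated as Theorem 2 below. Their proof uses abacus diagrams, the formula of Barcucci, Del Lungo, Pergola and Pinzani [1] for finite permutations, and a lemma of Bousquet-Mélou [6] on functional equations.

Biagioli, Jouhet and Nadeau [3] encoded $W_n$ by alternating heaps and then by Motzkin-type walks. This characterizes $G$ by nonlinear $q$-equations. With Bousquet-Mélou [2], they solved these equations, using a separate recursion for the finite case, and obtained Theorem 1.

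The simplest proofs of an explicit formula that I know are the two in [4]. Both first pass from permutations to alternating diagrams. One continues through heaps of cycles and heaps of monomers and dimers. The other uses periodic parallelogram polyominoes, a restricted family of heaps of segments, and an extension of Viennot's inversion argument.

### What is new

The formulas are known; the contribution is the proof. Sections 2 and 3 evaluate $G$ completely by identifying $W_n$ with closed walks for a single matrix $A$ satisfying $\det(I-xA)=J(x)$. No heaps, polyominoes, functional equations or $q$-series identities are needed.

Several ingredients have precedents.

* Encoding a finite 321-avoiding permutation by its left-to-right maxima is classical. See [8] for its effect on inversions.
* Up to symmetry, the unweighted bijection in Lemma 2 is Denton's correspondence with affine nondecreasing parking functions [9], which comes from a quotient of the 0-Hecke monoid. We prove it directly.
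* Signed families of disjoint intervals are the trivial heaps of segments of Bousquet-Mélou and Viennot [7].

I have not found the resulting transfer-matrix proof in the literature.

Section 4 proves the Hanusa–Jones expression in its original form, so that their statement is covered literally. It is not needed for Theorem 1. No enumerative result from the works above is assumed anywhere in this paper.

## 2. The running maximum

For a periodic bijection $w$, let
$$r_i=\#\{j>i:w(j)<w(i)\},\qquad l_i=\#\{j<i:w(j)>w(i)\}.$$
These counts, and those in the next proof, are finite because $w(j)-j$ is bounded.

**Lemma 1.** *For every $i$, we have $w(i)-i=r_i-l_i+\delta(w)$. In particular, $\delta(w)$ is an integer.*

*Proof.* The quantity
$$\#\{j>p:w(j)\le v\}-\#\{j\le p:w(j)>v\}$$
goes up by 1 when $v$ increases by 1, and down by 1 when $p$ increases by 1. So it equals $v-p-c$ for a constant $c$. Taking $(p,v)=(i,w(i))$ gives $r_i-l_i=w(i)-i-c$.

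Now sum over $1\le i\le n$. Both $\sum r_i$ and $\sum l_i$ count inversions up to translation by $n$, so $c=\delta(w)$. ∎

If $w\in W_n$, then $\delta(w)=0$ and $r_il_i=0$ for all $i$. Hence
$$r_i=\max\bigl(w(i)-i,\,0\bigr),\qquad l_i=\max\bigl(i-w(i),\,0\bigr).\tag{1}$$

Let $\Gamma$ be the digraph on $\{0,1,2,\dots\}$ with two kinds of edges:

* a *rise* $a\to b$, of weight $q^b$, for every $b\ge a$;
* a *fall* $a\to a-1$, of weight $1$, for every $a\ge1$.

A *closed walk of length $n$* is a sequence $(h_i)_{i\in\mathbb Z}$ such that $h_{i+n}=h_i$ and every $h_{i-1}\to h_i$ is an edge. Its weight is the product of the weights of these edges for $1\le i\le n$.

**Lemma 2.** *The rule*
$$h_i=\max_{j\le i}w(j)-i$$
*is a bijection from $W_n$ onto the closed walks of length $n$ other than the constant walks of positive height. The walk of $w$ has weight $q^{\ell(w)}$.*

For example, $(w(1),\dots,w(4))=(6,-3,-1,8)$ gives the walk $4\to5\to4\to3\to4$. Its weight is $q^5q^4$, and $\ell(w)=9$.

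*Proof.* Throughout, write $m(i)=i+h_i$.

*From permutations to walks.* Let $w\in W_n$. The sequence $h$ has period $n$. The distinct integers $w(i-n+1),\dots,w(i)$ have the same sum as $i-n+1,\dots,i$, so the largest is at least $i$. Thus $h_i\ge0$. Since $m$ is weakly increasing, $h_i\ge h_{i-1}-1$. So $h$ is a closed walk.

The step into $h_i$ is a rise exactly when $i$ is a *record*, meaning that $l_i=0$. At a record, $h_i=w(i)-i=r_i$. At any other position, $r_i=0$. The weight is therefore $q^{r_1+\dots+r_n}=q^{\ell(w)}$.

If $h$ is constant, every position is a record. Then $w$ is a translation, and $\delta(w)=0$ makes it the identity. So the zero walk has exactly one preimage, and the other constant walks have none.

*From walks to permutations.* Let $h$ be a nonconstant closed walk. It has both rises and falls. Let $P=\{i:h_i\ge h_{i-1}\}$, and note that $m$ is strictly increasing on $P$. Any preimage $w$ must satisfy
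$$w=m\text{ on }P,\qquad w\text{ maps }\mathbb Z\setminus P\text{ increasingly onto }\mathbb Z\setminus m(P),\tag{2}$$
because an inversion between two non-records would extend on the left to a 321.

The sets $P$ and $m(P)$ are unions of the same number of residue classes modulo $n$. So their complements can be listed increasingly as $(p_j)_{j\in\mathbb Z}$ and $(v_j)_{j\in\mathbb Z}$, with $p_{j+d}=p_j+n$ and $v_{j+d}=v_j+n$ for the same $d\ge1$.

The solutions of (2) are thus the periodic bijections $w_t$, for $t\in\mathbb Z$, given off $P$ by $w_t(p_j)=v_{j+t}$. A telescoping sum gives $\delta(w_{t+1})=\delta(w_t)+1$. Since $\delta$ takes integer values, exactly one solution $w$ has $\delta(w)=0$. It is a union of two increasing subsequences, so it lies in $W_n$.

It remains to check that the running maximum of this $w$ is $m$. Suppose that $i\notin P$ and $w(i)>i$. By (1), some $j>i$ has $w(j)<w(i)$, and by (1) again, $w(j)<j$. But $j\in P$, since $w$ increases off $P$. So $w(j)=m(j)\ge j$, a contradiction.

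Hence $w(i)\le i\le m(i)$ off $P$, and $w\le m$ everywhere. Also $m(i)=m(p)=w(p)$, where $p$ is the last element of $P$ with $p\le i$. As $m$ is weakly increasing, $\max_{j\le i}w(j)=m(i)$. ∎

## 3. Proof of Theorem 1

The constant walks of length $n$ and positive height have total weight $q^n/(1-q^n)$. By Lemma 2, it suffices to show that all closed walks together have generating function $-xJ'/J$.

Let $A$ be the weighted adjacency matrix of $\Gamma$ restricted to $\{0,\dots,N\}$, and let $\Delta(x)=\det(I-xA)$. Then
$$\sum_{n\ge1}\operatorname{tr}(A^n)\,x^n=-x\,\frac{\Delta'(x)}{\Delta(x)},\tag{3}$$
since both sides equal the sum of $\theta x/(1-\theta x)$ over the eigenvalues $\theta$ of $A$.

By the Leibniz expansion, $\Delta$ is a sum over families of vertex-disjoint simple cycles. Each cycle contributes the factor $-x^{\text{length}}$ times its weight.

Follow a simple cycle from its highest vertex $b$. It falls until its first rise. That rise lands on a vertex already visited, so it closes the cycle. The simple cycles are therefore
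$$b\to b-1\to\dots\to a\to b,$$
one for each interval $[a,b]$, with factor $-x^{b-a+1}q^b$.

List $k$ disjoint intervals $[a_j,b_j]$ of $\{0,1,2,\dots\}$ from the bottom up. They are freely described by the numbers $e_j=b_j-a_j\ge0$ and the numbers $g_j\ge0$ of unused vertices immediately below them. Since
$$b_j=(j-1)+\sum_{i\le j}(g_i+e_i),$$
these families contribute in total
$$(-x)^kq^{\binom k2}\prod_{i=1}^k\ \sum_{g,e\ge0}x^e\,q^{(k+1-i)(g+e)}=\frac{(-x)^kq^{\binom k2}}{(q)_k\,(xq)_k}=T_k.$$

Finally, a closed walk or cycle enters its highest vertex by a rise. If it uses a vertex above $N$, its weight is therefore divisible by $q^{N+1}$. So, modulo $q^{N+1}$, the left side of (3) counts all closed walks in $\Gamma$, and $\Delta\equiv J$. Letting $N\to\infty$ in $\mathbb Z[[x,q]]$ proves Theorem 1. ∎

## 4. The original form of the formula

Write ${n\brack k}=(q)_n/\bigl((q)_k(q)_{n-k}\bigr)$. This polynomial counts binary words with $k$ ones and $n-k$ zeros by inversions.

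**Theorem 2** (the statement of [11])**.**
$$G=\sum_{n\ge1}\frac{x^nq^n}{1-q^n}\sum_{k=1}^{n-1}{n\brack k}^2+C+\sum_{L,R\ge1}q^{L+R-1}{L+R-2\brack L-1}\,(S_I+S_0+S_1+S_2),$$
*where*
$$C=\frac{\sum_{k\ge0}(-1)^kx^{k+1}q^{k(k+3)/2}\big/\bigl((x)_{k+1}(q)_k\bigr)}{\sum_{k\ge0}(-1)^kx^kq^{k(k+1)/2}\big/\bigl((x)_k(q)_k\bigr)}$$
*and, with $Q=(\lambda+1)(\mu+1)+(\rho+1)(M-\mu+1)-1$,*
$$\begin{aligned}
S_I&=\sum_{M\ge0}x^{L+M+R}\sum_{\rho=0}^{R-1}\sum_{\lambda=0}^{L-1}\sum_{\mu=0}^{M}q^Q{M\brack\mu}{L-\lambda-1+\mu\brack\mu}{\lambda+\rho\brack\lambda}{M-\mu+R-\rho-1\brack M-\mu},\\
S_0&=\sum_{M\ge0}x^{L+M+R}\sum_{\mu=0}^{M}q^\mu{L-1+\mu\brack\mu}{R+M-\mu\brack M-\mu},\\
S_1&=\sum_{M\ge0}x^{L+M+R}\sum_{\mu=1}^{M-1}\Bigl({M\brack\mu}-1\Bigr){L+\mu\brack\mu}{R+M-\mu\brack M-\mu},\\
S_2&=x^{L+R}\sum_{i,j\ge1}{L+i\brack L}{R+j\brack R}\,[z^is^j]\Bigl(E(s)+\frac{E(1)F(s)}{1-F(1)}\Bigr).
\end{aligned}$$
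*Here*
$$E(s)=\sum_{k\ge0}\frac{(-xs)^kq^{\binom{k+1}2}}{(qs)_k(xs)_{k+1}}\,B(sq^k),\qquad F(s)=\sum_{k\ge0}\frac{(-1)^k(xs)^{k+1}q^{\binom{k+2}2}}{(qs)_{k+1}(xs)_{k+1}},$$
$$B(s)=\sum_{M\ge0}x^{M+1}\sum_{i=1}^{M-1}\Bigl({M\brack i}-1\Bigr)z^i\sum_{k=1}^{M-i-1}(qs)^k.$$

This expression is a list of cases, so Steps 4 and 5 below follow the division into cases of [11]. The savings are in the other steps. Step 1 obtains the formula of [1] as a cofactor of our determinant. Steps 2 and 3 replace the abacus theory and treat the long and short elements of [11] together.

### Step 1. Finite permutations

An element of $W_n$ lies in $S_n$ exactly when $h_n=0$. Indeed, $n$ distinct integers that are at most $n$ and sum to $1+\dots+n$ must be $1,\dots,n$; the converse is clear.

By Cramer's rule, walks from $0$ to $0$ are counted by the $(0,0)$ cofactor of $I-xA$ divided by $\Delta$. This cofactor counts the families of intervals that avoid $0$. Shifting $k$ intervals up by one multiplies their weight by $q^k$. Letting $N\to\infty$ and removing the empty walk, we see that finite permutations contribute
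$$\sum_k(q^k-1)T_k\Big/\sum_kT_k.$$

Summing the relation $(1-q^k)(1-xq^k)T_k=-xq^{k-1}T_{k-1}$ over $k\ge1$ gives
$$\sum_{k\ge0}(1-q^k+xq^{2k})T_k=0.$$
So the numerator equals $\sum xq^{2k}T_k$, and the denominator equals $\sum q^k(1-xq^k)T_k$. Dividing both by $1-x$ gives $C$.

### Step 2. Windows

For $w\in\widetilde S_n$, subtract from $w(1),\dots,w(n)$ their minimum. The result is a word $u$ whose set of letters $V$ is a complete residue system modulo $n$ with minimum $0$. Every such word arises exactly once, since exactly one of its integer translates has sum $1+\dots+n$.

Up to an additive constant, $w$ is the concatenation of the blocks $\dots,u-n,\,u,\,u+n,\dots$. Counting inversions within and between blocks gives
$$\ell(w)=\operatorname{inv}(u)+\|V\|,\qquad \|V\|=\sum_{a,b\in V,\ a<b}\Bigl\lfloor\frac{b-a}n\Bigr\rfloor.$$

Call a letter $v$ *low* if $v<\max V-n$, *high* if $v>n$, and *middle* if it is neither. Thus $v$ is low when an earlier block has a larger entry, and high when a later block has a smaller entry.

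Any 321 can be translated so that its second entry lies in $u$. Its first entry is then in $u$ or an earlier block, and its third is in $u$ or a later block. Hence $w\in W_n$ if and only if:

* **(a)** no letter is both low and high;
* **(b)** $u$ avoids 321, its low letters increase, and its high letters increase.

Assume (a), and let $L,M,R$ be the numbers of low, middle and high letters. The low letters are the $L$ smallest and the high letters are the $R$ largest. So the count of the orderings $u$ satisfying (b) depends only on $L,M,R$.

### Step 3. The sets $V$

If $R=0$, then $V=\{0,\dots,n-1\}$ and $w\in S_n$. This case gives $C$.

Let $R\ge1$. Mark the residues of the high letters by ones in a binary word $\omega_0\cdots\omega_{n-1}$. Then $\omega_0=0$, and the letters that are not high are the positions of the zeros.

Let $c_1<c_2<\cdots$ be the integers above $n$ with marked residues. Condition (a) says that any two high letters differ by less than $n$. Equivalently, the high letters are $c_{t+1},\dots,c_{t+R}$ for some $t\ge0$. So the sets $V$ correspond bijectively to the pairs $(\omega,t)$.

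Only pairs with exactly one high letter contribute to $\|V\|$, and
$$\|V\|=\#\{i<j:\omega_i=0,\ \omega_j=1\}+t(n-R).$$
For $t=0$ this holds because the high letters are the numbers $n+j$ with $\omega_j=1$. Each increase of $t$ adds $n$ to one high letter, and so adds $n-R$ to $\|V\|$.

If $t\ge1$, then $\max V>2n$ and there are no middle letters. So $u$ is an arbitrary shuffle of two increasing words. Summing over $u$, $\omega$ and $t$ gives
$${n\brack R}\cdot q^R{n-1\brack R}\cdot\frac{q^{n-R}}{1-q^{n-R}}=\frac{q^n}{1-q^n}{n\brack R}^2.$$
This is the first term of Theorem 2.

If $t=0$, the low letters are the positions of the zeros before the last one. Thus $\omega=0\,\omega'\,1\,0^M$, where $\omega'$ is any word with $L-1$ zeros and $R-1$ ones. These sets contribute
$$q^{L+R-1}{L+R-2\brack L-1}.$$

It remains to show that, for fixed $L,R\ge1$, the orderings satisfying (b) have generating function $S_I+S_0+S_1+S_2$.

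### Step 4. The orderings $u$

Let $\pi$ be the subword of middle letters. When the low letters and the high letters increase, a 321 contains at most one of each. So $u$ avoids 321 exactly when:

* $\pi$ avoids 321;
* the middle letters before the last low letter increase, as do those after the first high letter;
* no middle letter lies both after the first high letter and before the last low letter.

*Some high letter precedes a low letter.* The factor from the first high letter to the last low letter has no middle letter. Suppose it has $\lambda+1$ low and $\rho+1$ high letters, and is preceded by $\mu$ middle letters. The four $q$-binomials in $S_I$ count the choice of those $\mu$ letters and the shuffles before, strictly inside, and after the factor. The remaining inversions number
$$\mu(\lambda+1)+(\rho+1)(M-\mu)+\lambda+\rho+1=Q.$$
This gives $S_I$.

*All low letters precede all high letters, and $\pi$ increases.* Let $\mu$ middle letters precede the last low letter. That letter lies in $\mu$ inversions, and there is an arbitrary shuffle on each side of it. This gives $S_0$.

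*All low letters precede all high letters, and $\pi$ has a descent.* Let the first and last increasing runs of $\pi$ have lengths $i$ and $j$. The low letters are shuffled freely with the first run, and the high letters with the last. This contributes ${L+i\brack L}{R+j\brack R}$.

The permutations $\pi$ with a single descent, at $i$, are counted by ${M\brack i}-1$. They give $S_1$. The others give $S_2$, by the next step.

### Step 5. At least two descents

Let $D(s)=\sum x^Mq^{\operatorname{inv}(\pi)}z^is^j$, summed over the 321-avoiding permutations $\pi$ with at least two descents.

Every nonempty 321-avoiding permutation arises uniquely from a shorter one by inserting a new maximum with $k$ letters to its right, where $0\le k\le j$. This adds $k$ inversions. The new last run has length $k$ if $k\ge1$, and length $j+1$ if $k=0$.

The result has at least two descents in exactly two situations: the parent has one descent and $0<k<j$, or the parent already has at least two. In both, $i$ is unchanged. Hence
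$$D(s)=B(s)+xs\,D(s)+\frac{xqs}{1-qs}\bigl(D(1)-D(qs)\bigr),$$
that is,
$$D(s)=\frac{B(s)}{1-xs}+\frac{xqs}{(1-qs)(1-xs)}\bigl(D(1)-D(qs)\bigr).$$

Substitute this equation repeatedly for $D(qs),D(q^2s),\dots$. Each substitution gains a factor $x$, so the process converges, to $D(s)=E(s)+F(s)D(1)$. Setting $s=1$ gives $D(1)=E(1)/(1-F(1))$. So $D(s)$ is the series appearing in $S_2$, and Theorem 2 is proved. ∎

## Appendix. Green's criterion

We recall why full commutativity is equivalent to 321-avoidance [10], by an argument along the lines of [12].

Entries of $w$ that are congruent modulo $n$ appear in increasing order. So for $n\le2$ every element avoids 321. Every element is also fully commutative, as there are no braid relations.

Let $n\ge3$. We use two textbook facts [5, §§3.3, 8.3]. First, $w$ fails to be fully commutative exactly when some reduced word has a factor $s_is_{i\pm1}s_i$. Second, right multiplication by $s_i$ exchanges the entries in positions $i+tn$ and $i+1+tn$ for all $t$, and it shortens $w$ exactly when $w(i)>w(i+1)$.

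Along a reduced word, an inverted pair of values is therefore never put back in order. A factor $s_is_{i\pm1}s_i$ leaves three adjacent entries in decreasing order, so $w$ contains a 321.

Conversely, let values $c>b>a$ appear in this order, with $c$ and $a$ chosen in positions as close to $b$ as possible. If they occupy positions $i,i+1,i+2$, then $w$ has a reduced word ending in $s_is_{i+1}s_i$.

Otherwise, by symmetry, suppose that $a$ is not next to $b$. The entry $d$ just before $a$ exceeds $b$. Exchanging $d$ with $a$, together with all translates of this pair, shortens $w$. The pattern $c,b,a$ survives: $a$ is exchanged only with $d$, and $(c,b)$ is not a translate of $(d,a)$ because $b\not\equiv a\pmod n$. Induction on the length finishes the proof. ∎
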